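\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, bm, mathrsfs}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\n}{{\mathbb N}}
\newcommand{\ba}{\bm a}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\be}{\bm e}
\newcommand{\bv}{\bm v}
\newcommand{\bu}{\bm u}
\newcommand{\bw}{\bm w}
\newcommand{\0}{\bm 0}
\newcommand{\ring}{\mathfrak o}
\newcommand{\trace}{\operatorname{Tr}}

\begin{document}

\title[Indecomposable lattices are not recoverable]{A short proof that indecomposable definite lattices are not recoverable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a positive definite indecomposable lattice over the ring of integers of a totally real number field. Chan and Oh proved that some positive definite lattice represents every proper sublattice of $L$ without representing $L$. We give a short proof whose only tools are Hermite's inequality, Lagrange's four-square theorem and the pigeonhole principle. It does not use the existence of finite universality criterion sets, on which the original proof rests. As a supplement, we show that the same method, together with the Hasse--Minkowski theorem, proves that result as well.
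\end{abstract}

\maketitle

\section{Introduction}

Restricting a positive definite integral quadratic form $f$ in $n$ variables to the proper subgroups of $\z^n$ produces its proper subforms. A form which represents $f$ represents all of these, and one may ask about the converse:
\begin{quote}
$(*)$ \quad For which $f$ is every positive definite integral form that represents the proper subforms of $f$ forced to represent $f$?
\end{quote}

Such forms $f$ exist: Elkies, Kane and Kominers \cite{ekk} found the example $x^2+y^2+2z^2$. Kim, Lee and Oh \cite{klo} named them {\em recoverable}, and showed that an indecomposable form of small rank is never recoverable. The main theorem of Chan and Oh \cite[Theorem 4.5]{co} removes the restriction on the rank, and holds for all lattices, free or not, over the integers of any totally real number field. The purpose of this paper is to give a simpler proof of that theorem in the same generality (Theorem \ref{main}). The indefinite version of $(*)$, which is answered separately in \cite[Section 3]{co}, is not discussed here.

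The proof in \cite{co} has two parts. The first shows, by means of volume-minimizing flags, that an indecomposable lattice is not represented by an orthogonal sum of its proper sublattices. The second and longer part extends to number fields the theorem of Kim, Kim and Oh \cite{kko} on finite universality criterion sets. It uses Humbert reduction, escalation, the local theory of representations, and the asymptotic local-global principle of Hsia, Kitaoka and Kneser \cite{hkk}. Criterion sets for representations of numbers have since been studied further \cite{kkr, kmvy}, but we know of no other proof of the main theorem of \cite{co}.

We replace both parts. For the first, the components of a representation of $L$ by a sum of proper sublattices generate a finite semigroup of endomorphisms of $L$, and an idempotent in this semigroup splits $L$ (Theorem \ref{decomposable}). For the second, we subtract from a form as many squares of linear forms as possible. This shows that the lattices of a given rank fall into finitely many families $Q+a_1\lambda_1^2+\cdots+a_m\lambda_m^2$, in each of which only the nonnegative integers $a_i$ vary (Proposition \ref{families}). The required lattice is then an orthogonal sum of finitely many proper sublattices of $L$ and a diagonal lattice $\langle c,\ldots,c\rangle$ with $c$ large. No localization occurs in the argument, which is complete at the end of Section 3. Section 4 is a supplement, in which we deduce the finiteness theorem of \cite{kko, co} from Proposition \ref{families} without using \cite{hkk}.

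Several ideas are borrowed. That a form of large determinant splits off a square goes back to Mordell \cite{mo}; see \cite{bi, ty} for number fields, and \cite{dmxz} for the resulting description of integral positive semidefinite matrices. What we add is that maximizing the number of squares confines the linear forms, and not only the remainder, to a finite set. The outcome is an elementary substitute for the polyhedral reduction theory of Voronoi and Koecher \cite{vo, ko}. Keeping the least member of each residue class modulo $c$ and making up the difference with $\langle c,c,c,c\rangle$ is a device used for sets of positive integers in \cite[Proposition 2.1]{klo}; Corollary \ref{cover} carries it over to every rank. The plan of attacking $(*)$ with orthogonal sums of proper sublattices is from \cite{klo, co}, and the statements of Theorems \ref{decomposable}, \ref{main} and \ref{finite} are those of \cite{co}.

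\section{Preliminaries}

We use the language of lattices as in \cite{om}. Throughout, $F$ is a totally real number field of degree $d$ and discriminant $D$, $\ring$ is its ring of integers, $\trace$ is the trace from $F$ to $\mathbb Q$, and $\n=\{0,1,2,\ldots\}$. By a {\em lattice} we mean a finitely generated $\ring$-module $N$ in a quadratic space over $F$, with bilinear form $B$ and quadratic form $Q(\bx)=B(\bx,\bx)$, which is positive definite and integral. Thus $Q(\bx)$ is totally positive for $\0\neq\bx\in N$, and $B(N,N)\subseteq\ring$. In Theorems \ref{decomposable} and \ref{main} integrality is no restriction, as it can be arranged by scaling $Q$.

A lattice $M$ {\em represents} $N$, written $N\longrightarrow M$, if there is an $\ring$-linear map from $N$ to $M$ preserving $Q$. A nonzero lattice is {\em decomposable} if it is an orthogonal sum of two nonzero sublattices, and {\em indecomposable} if not. For a positive integer $c$, we write $\langle c\rangle^k$ for $\ring^k$ with the form $c(x_1^2+\cdots+x_k^2)$. A {\em linear form} on $N$ is an $\ring$-linear map $\lambda:N\to\ring$. Adding $\pm\lambda^2$ to $Q$ preserves integrality. We write $(N,q)$ for the module $N$ equipped with another form $q$.

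Put $T(\bx)=\trace Q(\bx)$. If $N$ has rank $n$, then $(N,T)$ is a positive definite integral $\z$-lattice of rank $nd$. Its determinant, a positive integer, is denoted by $\Delta(N)$. Only finitely many vectors of $N$ have $T(\bx)$ below a given bound. For each embedding $\sigma:F\to\mathbb R$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\sigma(B(\bx,\by))^2\leq \sigma(Q(\bx))\,\sigma(Q(\by))\leq T(\bx)\,T(\by).
\end{equation}
Since $\ring$ has only finitely many elements with bounded conjugates, a fixed number of lattice vectors with bounded $T$ have only finitely many possible Gram matrices $(B(\bx_i,\bx_j))$, whatever the lattice. The Gram matrix of a generating set determines a lattice up to isometry, because $\sum\alpha_i\bx_i=\0$ if and only if $\sum\alpha_i\alpha_jB(\bx_i,\bx_j)=0$.

Besides the four-square theorem in $\z$, we need two classical facts.

\smallskip
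\noindent{\em Hermite's inequality} \cite[\S 2.2]{ma}. A positive definite $\z$-lattice, integral or not, with quadratic form $T$, rank $r$ and determinant $\Delta$ has a basis such that $T(\bx_1)\cdots T(\bx_r)\leq h_r\Delta$, where $h_r=(4/3)^{r(r-1)/2}$.

\smallskip
\noindent{\em Dickson's lemma} \cite{di}. Every infinite sequence in $\n^m$ has an infinite subsequence in which each coordinate is constant or strictly increasing. (Extract subsequences one coordinate at a time.) Consequently, a subset of $\n^m$ has only finitely many minimal elements in the coordinatewise order.

\begin{lem}\label{basic}
Fix a rank $n\geq 1$, and put $r=nd$ and $C=h_r(2D^2)^r$.
\begin{enumerate}
\item[(a)] The lattices of rank $n$ with $\Delta$ below any given bound form finitely many isometry classes.
\item[(b)] If $N$ has rank $n$ and $\Delta(N)>C$, then $Q-2\mu^2$ is positive definite for some nonzero linear form $\mu$ on $N$.
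\item[(c)] A lattice $K$ has only finitely many linear forms $\lambda$ with $\Delta(K,Q+\lambda^2)\leq C$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) As $T\geq 1$ on nonzero vectors, Hermite's inequality gives $r$ generators with $T(\bx_i)\leq h_r\Delta$. These have finitely many possible Gram matrices.

(b) The dual of the $\z$-lattice $(N,T)$ has determinant $\Delta(N)^{-1}$. By Hermite's inequality, there is therefore a nonzero $\bv\in FN$ with $\trace B(\bv,N)\subseteq\z$ and $T(\bv)<1/(2D^2)$. The $\ring$-module $B(\bv,N)$ lies in the inverse different of $F$, hence in $D^{-1}\ring$. So $\mu(\bx)=D\,B(\bv,\bx)$ is a nonzero linear form on $N$. By \eqref{cs},
$$2\sigma(\mu(\bx))^2\leq 2D^2\,T(\bv)\,\sigma(Q(\bx))<\sigma(Q(\bx))$$
for all $\sigma$ and all $\bx\neq\0$.

(c) Diagonalize the semidefinite form $\trace(\lambda^2)$ in a $T$-orthonormal basis of $K\otimes_\z\mathbb R$, with diagonal entries $\epsilon_j\geq 0$. Then $\Delta(K,Q+\lambda^2)=\Delta(K)\prod(1+\epsilon_j)$, so every $\epsilon_j$ is at most $C$. Hence $\trace(\lambda(\bx)^2)\leq C\,T(\bx)$, which leaves finitely many values for $\lambda$ on each generator of $K$.
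\end{proof}

\section{The Main Theorem}

\subsection{Splitting off squares}

Given a lattice $K$ with linear forms $\lambda_1,\ldots,\lambda_m$, we call the collection of lattices
$$K[\ba]=(K,\ Q+a_1\lambda_1^2+\cdots+a_m\lambda_m^2),\qquad \ba=(a_1,\ldots,a_m)\in\n^m,$$
a {\em family}. Let $\ba,\ba'\in\n^m$, and suppose that for each $i$ a lattice $W_i$ contains a vector $\bw_i$, possibly zero, with $Q(\bw_i)=a_i'-a_i$. Then $\bx\mapsto(\bx,\lambda_1(\bx)\bw_1,\ldots,\lambda_m(\bx)\bw_m)$ is a representation
\begin{equation}\label{step}
K[\ba']\longrightarrow K[\ba]\perp W_1\perp\cdots\perp W_m.
\end{equation}

\begin{prop}\label{families}
For each $n\geq 1$, there are finitely many families which together contain every lattice of rank $n$ up to isometry.
\end{prop}
\begin{proof}
Let $N$ have rank $n$, and write its quadratic form as
$$Q=q+\mu_1^2+\cdots+\mu_s^2,\qquad s\geq 0,$$
with $q$ positive definite and each $\mu_j$ a nonzero linear form. Each square contributes at least $1$ to the sum of the values of $T$ on a fixed $\z$-basis of $N$. So $s$ is bounded, and we take it as large as possible.

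Each of the forms $q,\ q+\mu_1^2,\ \ldots,\ q+\mu_s^2$ now has $\Delta\leq C$. Otherwise, by Lemma \ref{basic}(b), we could rewrite that form as $q'+\mu^2+\mu^2$ with $q'$ positive definite and $\mu\neq0$, and obtain an expression for $Q$ with more than $s$ squares.

By Lemma \ref{basic}(a), $(N,q)$ is isometric to a member $K$ of a finite list depending only on $F$ and $n$. By Lemma \ref{basic}(c), the linear forms $\lambda$ on $K$ with $\Delta(K,Q+\lambda^2)\leq C$ make up a finite set $\{\lambda_1,\ldots,\lambda_m\}$. The isometry carries each $\mu_j$ to one of the $\lambda_i$, and collecting equal terms gives $N\cong K[\ba]$.
\end{proof}

By appending zero forms, we may use the same $m\geq 1$ for all of these families. It depends only on $F$ and $n$.

\begin{cor}\label{cover}
Let $\mathscr S$ be a set of lattices of rank $n$, and let $c$ be a positive integer. There are finitely many $L_1,\ldots,L_t\in\mathscr S$ such that each member of $\mathscr S$ is represented by some $L_j\perp\langle c\rangle^{4m}$.
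\end{cor}
\begin{proof}
Write each member of $\mathscr S$ as $K[\ba]$, using Proposition \ref{families}. After dividing $\mathscr S$ into finitely many parts, we may assume that the family and the residue of $\ba$ modulo $c$ are fixed. Among the vectors $\ba$ that occur, finitely many are minimal by Dickson's lemma; let $L_1,\ldots,L_t$ be corresponding members of $\mathscr S$. If $\ba'$ occurs, then $\ba'-\ba\in c\,\n^m$ for some minimal $\ba$. By the four-square theorem, \eqref{step} applies with every $W_i=\langle c\rangle^4$.
\end{proof}

\subsection{Indecomposable lattices}

\begin{thm}\label{decomposable}
If a nonzero lattice $L$ is represented by $L_1\perp\cdots\perp L_t$, where each $L_i$ is a proper sublattice of $L$, then $L$ is decomposable.
\end{thm}
\begin{proof}
The components $\varphi_i:L\to L_i\subsetneq L$ of the representation are $\ring$-linear endomorphisms of $L$ satisfying
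\begin{equation}\label{sum}
T(\bx)=T(\varphi_1\bx)+\cdots+T(\varphi_t\bx).
\end{equation}
Let $E$ be the set of all composites of one or more of the $\varphi_i$. No $\psi\in E$ is surjective, and each satisfies $T(\psi\bx)\leq T(\bx)$. This inequality leaves finitely many images for each generator of $L$, so $E$ is finite.

By \eqref{sum}, every nonzero vector is sent by some $\varphi_i$ to a nonzero vector on which $T$ is no larger. Repeating this step, we must meet some vector twice. Thus some $\psi\in E$ fixes a nonzero vector. As $E$ is finite, $\psi^a=\psi^{a+b}$ for some $a,b\geq 1$, and $\pi=\psi^{ab}\in E$ is idempotent. It is neither zero nor surjective, so
$$L=\pi(L)\oplus\ker\pi$$
with both summands nonzero.

It remains to check the familiar fact that a projection which does not increase lengths is orthogonal. Let $\by\in\pi(L)$ and $\bz\in\ker\pi$. For every $k\in\z$ we have $\pi(k\by+\bz)=k\by$, and hence
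$$0\leq T(k\by+\bz)-T(k\by)=2k\trace B(\by,\bz)+T(\bz).$$
This forces $\trace B(\by,\bz)=0$. Replacing $\by$ by $\alpha\by$ for all $\alpha\in\ring$ gives $B(\by,\bz)=0$.
\end{proof}

\begin{thm}\label{main}
For every positive definite indecomposable $\ring$-lattice $L$, there is a positive definite $\ring$-lattice $M$ such that $M$ represents every proper sublattice of $L$ and does not represent $L$.
\end{thm}
\begin{proof}
Choose an integer $c$ exceeding the values of $T$ on a finite generating set of $L$. Apply Corollary \ref{cover} to the set of proper sublattices of $L$ of full rank, and put
$$M=L_1\perp\cdots\perp L_t\perp\langle c\rangle^{4m}.$$
Every proper sublattice of $L$ lies in a maximal proper submodule, which has finite index and hence full rank. So $M$ represents all proper sublattices of $L$.

Every nonzero vector of $\langle c\rangle^{4m}$ has $T\geq c$. A representation of $L$ by $M$ would therefore send the chosen generators, and so all of $L$, into $L_1\perp\cdots\perp L_t$. Theorem \ref{decomposable} rules this out.
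\end{proof}

\section{Finite universality criterion sets}

Nothing above depends on this section. We show here that Proposition \ref{families} also leads to the finiteness theorem \cite[Theorem 5.7]{co} which our proof has bypassed. The lattices $W_i$ in \eqref{step} must now be found inside a given lattice. The only additional tool is a consequence of the Hasse--Minkowski theorem \cite[\S\S 63, 66]{om}: a positive definite quadratic space over $F$ of dimension at least $4$ represents $1$. The dimension count in the next lemma is a simple case of one used in \cite[Lemma 5.5]{co}.

\begin{lem}\label{room}
Let $m,n\geq 1$, and let $\Lambda$ be a lattice whose rank is sufficiently large in terms of $m$, $n$ and $d$. There is a positive integer $c$ with the following property. If $P$ is a rank $n$ sublattice of any lattice containing $\Lambda$, then $\Lambda$ has sublattices $W_1,\ldots,W_m$, orthogonal to $P$ and to one another, each of which represents all sufficiently large elements of $c\,\n$.
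\end{lem}
\begin{proof}
Put $s=16mnd+1$, and let the rank of $\Lambda$ be at least $8ms+3$. Then $F\Lambda$ contains $8ms$ orthonormal vectors. Clearing denominators, we obtain pairwise orthogonal vectors $\be_{jk}\in\Lambda$, for $1\leq j\leq 8m$ and $1\leq k\leq s$, on all of which $Q$ equals the same positive integer $b$. Set $c=2b$. For $\bu\in\z^s$ put $\iota_j(\bu)=\sum_k u_k\be_{jk}$, so that $Q(\iota_j(\bu))=b\,(\bu\cdot\bu)$.

Given $P$, let $H$ be the group of all $\bu\in\z^s$ such that every $\iota_j(\bu)$ is orthogonal to $P$. It is defined by $8mnd$ linear equations over $\mathbb Q$, so it is a direct summand of $\z^s$ of rank greater than $s/2$. For each prime $p$, the image of $H$ in $\mathbb F_p^s$ has dimension greater than $s/2$, so the dot product does not vanish identically on it. By polarization, there is $\bv_p\in H$ such that $\bv_p\cdot\bv_p$ is not divisible by $p$ if $p$ is odd, and not by $4$ if $p=2$.

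Fix a nonzero $\bu\in H$. By the Chinese remainder theorem, choose $\bv\in H$ with $\bv\equiv\bv_p \pmod{p^2H}$ for all $p$ dividing $2(\bu\cdot\bu)$. Then $\bv\neq\0$ and $\gcd(\bu\cdot\bu,\bv\cdot\bv)$ divides $2$. Hence every large even integer is a combination of $\bu\cdot\bu$ and $\bv\cdot\bv$ with coefficients in $\n$. Divide the indices $j$ into $m$ groups of eight. Let $W_i$ be spanned by $\iota_j(\bu)$ for four indices $j$ in the $i$-th group and $\iota_j(\bv)$ for the other four. By the four-square theorem, $W_i$ represents all large multiples of $2b$.
\end{proof}

The diagonal argument below takes the place of the escalation in \cite{kko, co}.

\begin{thm}\label{finite}
Every set $\mathscr S$ of isometry classes of lattices of rank $n$ has a finite subset $\mathscr S_0$ such that any lattice representing all members of $\mathscr S_0$ represents all members of $\mathscr S$.
\end{thm}
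\begin{proof}
We may assume that $\mathscr S$ is infinite. It is countable by Lemma \ref{basic}(a); let $N_1,N_2,\ldots$ be representatives of its classes, each with a fixed finite generating set. Suppose the theorem is false. Then for every $k$ there is a lattice $M_k$ which represents $N_1,\ldots,N_k$ but fails to represent some $X_k\in\{N_1,N_2,\ldots\}$. Fix representations $N_j\longrightarrow M_k$ for all $j\leq k$.

For fixed $j$, the images in $M_k$ of the generators of $N_1,\ldots,N_j$ have a Gram matrix which, by \eqref{cs}, takes finitely many values as $k$ varies. A diagonal argument gives an infinite set $\mathscr K$ of indices such that, for each $j$, this matrix is the same for all large $k\in\mathscr K$. The limiting matrices define a chain of lattices $\Lambda_1\subseteq\Lambda_2\subseteq\cdots$ with
$$N_j\longrightarrow\Lambda_j\longrightarrow M_k\qquad\mbox{for all large } k\in\mathscr K.$$
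We shall reach a contradiction by finding one $\Lambda_j$ which represents $X_k$ for infinitely many $k\in\mathscr K$.

If the ranks of the $\Lambda_j$ are bounded, then from some $j_0$ on they lie between $\Lambda_{j_0}$ and its dual. The chain is then eventually constant, and its final term represents all of $\mathscr S$.

If the ranks are unbounded, let $m$ be the number fixed after Proposition \ref{families}, and let $c$ be given by Lemma \ref{room} for some $\Lambda_{j_0}$ of large rank. By Proposition \ref{families} and Dickson's lemma, we may replace $\mathscr K$ by an infinite subset along which the $X_k\cong K[\ba^{(k)}]$ belong to one family, the $\ba^{(k)}$ are congruent modulo $c$, and each coordinate of $\ba^{(k)}$ is constant or strictly increasing. Let $k_0=\min\mathscr K$, and choose $j\geq j_0$ such that $\Lambda_j$ contains a copy $P$ of $X_{k_0}$. Lemma \ref{room} gives
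$$P\perp W_1\perp\cdots\perp W_m\subseteq\Lambda_j.$$
For large $k\in\mathscr K$, each difference $a_i^{(k)}-a_i^{(k_0)}$ is zero or a large multiple of $c$, so it is a value of $Q$ on $W_i$. By \eqref{step}, $\Lambda_j$ represents $X_k$ for all such $k$.
\end{proof}

\end{document}
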